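\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\QQ}{\mathbb{Q}}
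\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Drig}{\mathrm{D}_{\mathrm{rig}}^\dagger}
\newcommand{\Dst}{\mathrm{D}_{\mathrm{st}}}
\newcommand{\dlog}{\widetilde{\nabla}_{u}}

\begin{document}

\title[Symmetric power $\cL$-invariants]{Symmetric power $\cL$-invariants of Hilbert modular forms without global triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11F80, 11R34, 11F67}

\begin{abstract}
We give a short proof of the formulae of Harron and Jorza expressing the Greenberg--Benois $\cL$-invariants of symmetric powers of Iwahori level Hilbert modular forms through derivatives of Hecke eigenvalues. A compactness argument replaces the global triangulation theorem, a single differential operator replaces the Clebsch--Gordan computation, and all the eigenvarieties are treated at once. The original statements need correcting. Over a general totally real field the product over the places above $p$ has to be a determinant, as we show by an example, and the two symplectic formulae contain slips of sign and index.
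\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

At a trivial zero, the leading coefficient of a $p$-adic $L$-function is expected to differ from the classical $L$-value by an extra factor, the $\cL$-invariant. Greenberg and Stevens \cite{GS} proved this for elliptic curves with split multiplicative reduction. One half of their argument identifies the $\cL$-invariant with a logarithmic derivative of $U_p$ along a Hida family. Greenberg \cite{Gre} in the ordinary case, and Benois \cite{Ben} in the semistable case, later defined an arithmetic $\cL$-invariant by Galois cohomology. Harron and Jorza \cite{HJ} carried out the same half of the argument for symmetric powers of Hilbert modular forms. They apply Liu's global triangulation theorem \cite{Liu2} to four families of Galois representations in turn, and combine it with a computation of inverse Clebsch--Gordan coefficients. The proof given here needs neither ingredient.

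Let us state the results. Let $p$ be an odd prime that splits completely in a totally real field $F$ of degree $d$. Let $\pi$ be a cohomological Hilbert cusp form of weights $(k_v)$, Iwahori spherical at each $v\mid p$, with $p$-adic Galois representation $\rho$. Put $V_{2\ell}=\Sym^{2\ell}\rho\otimes\det^{-\ell}\rho$. For $v\mid p$ choose a basis $e_1,e_2$ of $\Dst(\rho|_{G_{F_v}})$ consisting of Frobenius eigenvectors, with eigenvalues $\alpha_v,\beta_v$, such that $Ne_1=0$ and $e_1$ is not on the Hodge line. The vectors $e_1^{\ell+j}e_2^{\ell-j}$ with $j\geq1$ span the regular submodule $D_v\subset\Dst(V_{2\ell}|_{G_{F_v}})$ used in \cite{HJ}. We consider three settings.
\begin{itemize}
\item[(GL)] $G=\GL(2)$, $m=1$ and $E=F$.
\item[(Sp)] $G=\GSp(2n)$ with $n\geq2$, $m=2n$ and $E=F$.
\item[(U)] $G$ is a definite unitary group in $4n$ variables for a CM extension $E/F$ in which $p$ splits completely, and $m=4n-1$.
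\end{itemize}
In the first setting let $\Pi=\pi$. In the other two, assume that $\pi$ is not CM and let $\Pi$ be a lift to $G$ of a twist of $\Sym^m\pi$. Let $\cE$ be the eigenvariety of $G$, and $z_0\in\cE$ the $p$-stabilization of $\Pi$ given by the ordering $e_1,e_2$ (see \S\ref{s:input}). Fix an odd integer $1\leq\ell\leq m$. Our hypotheses are:
\begin{itemize}
\item[(H1)] $H^1_f(F,V_{2\ell})=0$, and $V_{2\ell}$ satisfies condition (C4) of \cite[\S2.1.2]{Ben};
\item[(H2)] $(\alpha_v/\beta_v)^j\neq1$ for all $v\mid p$ and $1\leq j\leq(m+1)^2/4$;
\item[(H3)] $\cE$ is \'etale over the weight space at $z_0$.
\end{itemize}
These follow from the hypotheses of \cite{HJ}. Indeed, (H1) and (H3) are assumed there. Condition (H2) is automatic if $\pi_v$ is special. Otherwise it follows from $\alpha_v\neq\beta_v$ if $m=1$, from $\alpha_v/\beta_v\notin\mu_{60}$ if $m=4$, and from $\alpha_v/\beta_v\notin\mu_\infty$ in general.

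The $\cL$-invariant is by definition the determinant of a matrix $\Lambda$ whose rows and columns are indexed by the places above $p$ (\S\ref{s:Linv}). Each cocharacter $\nu$ of the diagonal torus of $G_{F_v}$ gives an analytic Hecke eigenvalue $\theta_v(\nu)$ on $\cE$. Let $\nu_0,\dots,\nu_m$ be the weights of the standard representation of the dual group, in decreasing order, and let $b_0,\dots,b_m$ be the integers \eqref{e:b}. For a direction $u=(u_v)$ in the weight space, write $\dlog f=(\nabla_uf)/f$, evaluated at $z_0$, and set
\[
P_v(u)=-\sum_{i=0}^m b_i\,\dlog\theta_v(\nu_i),\qquad Q_v(u)=\sum_{i=0}^m b_i\langle u_v,\nu_i\rangle .
\]

\begin{theoremletter}\label{A}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}
\item For every direction $u$ we have $(P_v(u))_v=\Lambda\,(Q_v(u))_v$. Consequently
\[
\cL(V_{2\ell},\{D_v\})=\frac{\det\big(P_v(u^{(j)})\big)_{v,j}}{\det\big(Q_v(u^{(j)})\big)_{v,j}}
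\]
for any directions $u^{(1)},\dots,u^{(d)}$ making the denominator non-zero, and such directions exist.
\item If $F=\QQ$, or if $\pi_v$ is special for all $v\mid p$, then for any $u$ making the denominators non-zero
\begin{equation}\tag{$*$}\label{e:product}
\cL(V_{2\ell},\{D_v\})=\prod_{v\mid p}\frac{P_v(u)}{Q_v(u)}.
\end{equation}
\end{enumerate}
\end{theoremletter}

Jacobian determinants of this kind are known for adjoint representations, from the work of Hida \cite{Hid} on ordinary Hilbert modular forms and of Rosso \cite{Ros} on Siegel--Hilbert forms. The four main formulae of \cite{HJ} are the following cases. The Hecke eigenvalues $a_v$ and $a_{v,i}$ are those of that paper, and are recalled in \S\ref{s:compute}.

\begin{theoremletter}\label{B}
Up to a common non-zero constant, $P_v$ and $Q_v$ are as follows.
\begin{enumerate}
\item For $V_2$ and $\GL(2)$: $P_v=-2\dlog a_v$ and $Q_v=\nabla_uk_v$.
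\item For $V_6$ and $\GSp(4)$: $P_v=4\dlog a_{v,2}-3\dlog a_{v,1}$ and $Q_v=u_{v,1}-2u_{v,2}$.
\item For $V_{4n-2}$ and $\GSp(2n)$, with $B_i=(-1)^i\binom{2n}{n+i}i$: $Q_v=\sum_{i=1}^nB_{n+1-i}u_{v,i}$ and
\[
-P_v=B_n\dlog a_{v,1}+\sum_{i=2}^{n-1}B_{n+1-i}\big(\dlog a_{v,i}-\dlog a_{v,i-1}\big)+B_1\big(2\dlog a_{v,n}-\dlog a_{v,n-1}\big).
\]
\item For $V_{8n-2}$ or $V_{8n-6}$ and the unitary group: $P_v=-\sum_{i=1}^{4n}B_{i-1}\dlog a_{v,i}$ and $Q_v=\sum_{i=1}^{4n}B_{i-1}u_{v,i}$. Here $m=4n-1$ and, respectively,
\[
B_i=(-1)^i\binom mi\quad\text{or}\quad B_i=(-1)^i\binom mi\big(m^3-(4i+1)m^2+(4i^2+2i)m-2i^2\big).
\]
\end{enumerate}
\end{theoremletter}

Over $\QQ$, case (1) goes back to Hida and Harron for ordinary forms and to Mok \cite{Mok1} for forms of finite slope, and case (2) for ordinary forms is due to Harron \cite{Har}. For recent work on automorphic $\cL$-invariants of symmetric powers in the Steinberg case, see \cite{BGW}.

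These statements differ in two ways from the ones printed in \cite{HJ}. (We refer throughout to the arXiv version.) The first difference is minor. The printed form of (2) has the opposite sign, although the data listed in its proof give the sign above. The printed form of (3) has $B_i$ for $B_{n+1-i}$ in the middle sum, and the opposite sign on every term after the first; for $n=2$ it agrees with neither form of (2).

The second difference is that \cite{HJ} asserts \eqref{e:product} for every $F$, with $u_v$ independent of $v$. By Theorem \ref{A}(1), this says that $\det\Lambda$ is the product of the row sums of $\Lambda$. The lemma closing \cite[\S1.2]{HJ} obtains this by treating $\Lambda$ as diagonal, which it need not be.

\begin{theoremletter}\label{C}
For $F=\QQ(\sqrt2)$ and $p=17$ there is a form $\pi$ satisfying \textup{(H1)--(H3)} in the setting \textup{(GL)} such that $\cL(V_2,\{D_v\})\neq\prod_{v\mid p}(-2\dlog a_v)$ for $u=(1,1;-1)$.
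\end{theoremletter}

So we prove the printed product form, with the slips corrected, in the cases of Theorem \ref{A}(2), and its replacement by a determinant in the full generality of \cite{HJ}. The form in Theorem \ref{C} has CM, which the statement on $V_2$ in the introduction of \cite{HJ} allows. We have no non-CM example, and we make no claim about \eqref{e:product} in the remaining cases.

As in the work of Hida, Harron and Harron--Jorza, we differentiate the Galois representation along $\cE$ and project the resulting class to $V_{2\ell}$. The difficulty is to identify this class at $p$. It is enough to know that certain eigenvectors in the exterior powers deform to first order, a reduction we take from Bella\"iche--Chenevier \cite[Chapter 4]{BC}. Such statements are usually drawn from Kisin's interpolation of crystalline periods \cite{Kis}, as in \cite{BC,Liu2}, or from the finiteness theorem of Kedlaya--Pottharst--Xiao \cite{KPX}. Our contribution is a direct proof (Lemma \ref{l:limit}): normalize the eigenvectors at nearby classical points, extract a convergent subsequence, and take a difference quotient. The only result on $(\varphi,\Gamma)$-modules in families that we quote is their existence. Compactness has also been used, to prove finiteness of cohomology, by Kedlaya and Liu \cite{KL}. The operator that we use for the projection is Cayley's $\Omega$-process from classical invariant theory.

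\begin{remark}
The assumptions in \cite{HJ} on automorphy of symmetric powers (now proved in \cite{NT2}), on base change, and on two special places serve to produce $\Pi$. Our theorems apply to any such lift. We use the same automorphic Galois representations as \cite{HJ}, and so depend on the endoscopic classification to the same extent.
\end{remark}

Section \ref{s:1} contains the compactness argument. In Section \ref{s:2} we recall the $\cL$-invariant and compute the local class of a deformation of $\Sym^m\rho$. Section \ref{s:3} obtains such deformations from eigenvarieties, and Section \ref{s:compute} deduces Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in the appendix.

\section*{Notation}

The coefficient field $L$ is a sufficiently large finite extension of $\Qp$. We write $\chi$ for the cyclotomic character and $\gamma$ for a topological generator of $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)$. Hodge--Tate weights are the jumps of the Hodge filtration, so $\chi$ has weight $-1$. We normalize $\log_pp=0$. We put $A=L\langle T\rangle$, and a subscript $\tau\in\mathcal O_L$ denotes specialization at $T=\tau$. For $\alpha\in L^\times$ and $\kappa\in\ZZ$, the character $[\alpha,\kappa]$ of $\Qp^\times$ sends $p$ to $\alpha p^{-\kappa}$ and $a\in\Zp^\times$ to $a^{-\kappa}$.

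\section{\texorpdfstring{$(\varphi,\Gamma)$}{(phi, Gamma)}-modules and limits of invariants}\label{s:1}

\subsection{Recollections}

For rational $0<r<1$, let $\cR^r$ be the Fr\'echet algebra of Laurent series over $L$ converging on the annulus $\ord_pX\in(0,r]$. Its topology is given by the supremum norms $\|\cdot\|_I$ for compact intervals $I\subset(0,r]$. The Robba ring is $\cR=\bigcup_r\cR^r$. The map $X\mapsto(1+X)^p-1$ makes the annulus of $(0,r/p]$ a finite \'etale cover of the annulus of $(0,r]$. Hence
\begin{equation}\label{e:frob}
\|\varphi f\|_{I/p}=\|f\|_I,\qquad\text{and}\qquad f\in\cR,\ \varphi f\in\cR^{r/p}\ \Longrightarrow\ f\in\cR^r .
\end{equation}

The cohomology $H^\bullet(M)$ of a $(\varphi,\Gamma)$-module is that of the Herr complex $M\to M\oplus M\to M$, whose first map is $\partial=(\varphi_M-1,\gamma-1)$. We write $\cR(\delta)$ for the rank one module of a character $\delta$. The following facts already underlie the definition of the $\cL$-invariant.
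\begin{itemize}
\item[(F1)] Over $\cR$, the spaces $H^i(M)$ are finite-dimensional and satisfy Tate duality, and $H^i(\Drig(U))=H^i(\Qp,U)$ for a Galois representation $U$ \cite{Liu1}. We have $H^0(\cR)=L$, and $\eta\mapsto(\eta(p),\eta(\chi(\gamma)))$ identifies $\Hom(\Qp^\times,L)=L\ord_p\oplus L\log_p$ with $H^1(\cR)$ \cite[Proposition 1.5.9]{Ben}.
\item[(F2)] (Berger; see \cite[Proposition 1.3.2]{Ben}.) If $U$ is semistable, the $(\varphi,N)$-stable flags of $\Dst(U)$ correspond to the triangulations of $\Drig(U)$. A graded piece with Frobenius eigenvalue $\alpha$ and Hodge--Tate weight $\kappa$ corresponds to $\cR([\alpha,\kappa])$. In particular $H^0(\cR([\alpha,\kappa]))=0$ if $\alpha\neq1$.
\end{itemize}

Define $\cR_A^r$ and $\cR_A$ in the same way, with coefficients in $A$. A $(\varphi,\Gamma)$-module $M$ over $\cR_A$ comes from a finite projective $\cR^r_A$-module $M^r$, for some $r$, with an isomorphism $\varphi^*M^r\cong M^{r/p}$ and a commuting continuous semilinear action of $\Gamma$. By Berger--Colmez \cite{BeCo} (see \cite[Theorem 2.2.17]{KPX}), a continuous representation $W$ of $G_{\Qp}$ on a finite free $A$-module has such a module $\Drig(W)$, whose formation commutes with base change in $A$.

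\subsection{A limit lemma}

\begin{lemma}\label{l:limit}
Let $M$ be a $(\varphi,\Gamma)$-module over $\cR_A$. Suppose that $H^0(M_{\tau_n})\neq0$ for a sequence of non-zero $\tau_n\in\mathcal O_L$ tending to $0$. Then the map $H^0(M/T^2M)\to H^0(M_0)$ is non-zero.
\end{lemma}

\begin{proof}
Write $M^r$ as the image of an idempotent matrix $e(T)$ acting on $(\cR^r_A)^q$. All the fibres $M_\tau$ then lie in $\cR^q$. The isomorphism $\varphi^*M^r\cong M^{r/p}$ and its inverse are given by matrices $\Phi,\Psi$ over $\cR_A^{r/p}$. With $\varphi$ acting on coordinates, we have
\[
\varphi_M(x)=\Phi(\tau)\varphi(x),\qquad\varphi(x)=\Psi(\tau)\varphi_M(x)\qquad(x\in M_\tau).
\]
Together with \eqref{e:frob}, this has two consequences.
\begin{itemize}
\item[(a)] If $x\in M_\tau$ and $(\varphi_M-1)x\in M_\tau^{r/p}$, then $x\in M^r_\tau$. This is Dwork's trick: if $x$ converges on $(0,s]$ with $s\leq r/p$, then so do $\varphi_M(x)$ and $\varphi(x)$, so $x$ converges on $(0,ps]$.
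\item[(b)] For each compact $I\subset(0,r]$ there is a constant $C$, independent of $\tau$, such that $C^{-1}\|x\|_I\leq\|\varphi_M(x)\|_{I/p}\leq C\|x\|_I$ for all $x\in M^r_\tau$.
\end{itemize}

Choose non-zero $x_n\in H^0(M_{\tau_n})$. By (a) they lie in $(\cR^r)^q$. Scale them so that $p^{-1}\leq\|x_n\|_J\leq1$, where $J=[r/p^2,r/p]$. By (b), the sequence is bounded on each of the intervals $pJ,J,J/p,\dots$, which cover $(0,r]$. As $L$ is locally compact, we may pass to a subsequence along which every Laurent coefficient converges. On a compact subinterval of $(0,r)$ the tails of the Laurent series are uniformly small, by the bound on a slightly larger interval. So the subsequence converges uniformly there, as in Montel's theorem. Its limit $x$ satisfies $\|x\|_J\geq p^{-1}$ and $e(0)x=x$, so it is a non-zero element of $M_0$. Replace $r$ by $r/p$, so that $x_n\to x$ in $(\cR^r)^q$.

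The power series $f_n(T)=\partial(e(T)x_n)$ converge to $f(T)=\partial(e(T)x)$ in $(\cR_A^{r/p})^q\oplus(\cR_A^r)^q$. In each of the norms we have
\[
0=f_n(\tau_n)=f_n(0)+\tau_nf_n'(0)+O(\tau_n^2).
\]
Therefore $f(0)=0$, and $f'(0)=-\lim f_n(0)/\tau_n$ lies in the closure of $\partial M_0^r$.

Let $Z$ be the Fr\'echet space of cocycles in $M_0^{r/p}\oplus M_0^r$. By (a), $Z/\partial M_0^r$ embeds in $H^1(M_0)$, which is finite-dimensional. By the open mapping theorem, $\partial M_0^r$ is thus closed in $Z$. So $f'(0)=\partial y$ for some $y\in M_0^r$. The element $e(T)(x-Ty)$ of $M$ lifts $x$ and is killed by $\partial$ modulo $T^2$.
\end{proof}

\section{Symmetric powers and their deformations}\label{s:2}

\subsection{The Greenberg--Benois \texorpdfstring{$\cL$}{L}-invariant}\label{s:Linv}

Put $V=V_{2\ell}$ and let $v\mid p$. By (F2), $\Drig(\rho|_{G_{F_v}})$ has a basis $x,y$ in which $\varphi$ and $\gamma$ are upper triangular, with diagonal characters $[\alpha_v,\kappa]$ and $[\beta_v,\kappa+h]$. Here $h=k_v-1>0$, because $e_1$ is not on the Hodge line. Put $\delta=[\beta_v/\alpha_v,h]$. Then (H2) gives
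\begin{equation}\label{e:van}
H^0(\cR(\delta^j))=0\qquad\text{for }1\leq j\leq(m+1)^2/4 .
\end{equation}
This range includes $1\leq j\leq\ell$.

The module $\mathbf D_v=\Drig(V|_{G_{F_v}})$ has the triangular basis $x^{\ell-j}y^{\ell+j}$, $|j|\leq\ell$, with diagonal characters $\delta^j$. (We omit the factor $(x\wedge y)^{-\ell}$.) Benois' submodules $F_{-1}\subset F_0\subset F_1$ of $\mathbf D_v$ are the saturated submodules corresponding to
\[
(1-p^{-1}\varphi^{-1})D_v+N(D_v^{\varphi=1}),\qquad D_v,\qquad D_v+\Dst^{\varphi=1}\cap N^{-1}(D_v^{\varphi=p^{-1}}).
\]
Frobenius acts on $e_1^{\ell-j}e_2^{\ell+j}$ by $(\beta_v/\alpha_v)^j$. So $F_1$ is spanned by the basis vectors with $j\leq0$, and $F_0$ by those with $j\leq-1$, and
\[
F_1/F_0=\cR\cdot(xy)^\ell\cong\cR .
\]
If $\pi_v$ is unramified, then $F_{-1}=F_0$ by the Ramanujan conjecture, which is known for $\pi$ \cite{Bla}. If $\pi_v$ is special, then $\beta_v=p\alpha_v$, and $F_1/F_{-1}$ is an extension of $\cR$ by $\cR(\delta^{-1})$, non-split since its monodromy is non-zero.

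Benois' construction applies to $\Ind_F^\QQ V$, because his conditions other than those in (H1) are automatic. Indeed, Frobenius is diagonal, and we have just seen that his module $W_0$ is zero. The self-dual representation $V$ has no invariants, and $V(1)$ has none by purity. Finally $H^1_f(F,V(1))$ has the same dimension as $H^1_f(F,V)$ by Poitou--Tate duality: since $\ell$ is odd, the invariants at each real place and $\Dst/\Fil^0$ at each $v\mid p$ all have dimension $\ell$.

We recall the construction \cite[\S2]{Ben}. Let $S$ be a large finite set of places. Let $H^1(D,V)\subset H^1(G_{F,S},V)$ consist of the classes $\xi$ whose restriction at each $v\mid p$ lies in $H^1(F_1)$, which is a subspace of $H^1(\mathbf D_v)$ by \eqref{e:van}. No condition is needed at $w\nmid p$, where purity gives $H^0(F_w,V(1))=0$ and hence $H^1=H^1_f$. Write the image of $\xi$ in $H^1(F_1/F_0)=H^1(\cR)$ as
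\begin{equation}\label{e:eta}
\eta_v(\xi)=-r_f(\xi)_v\ord_p+r_c(\xi)_v\log_p .
\end{equation}
The map $r_c:H^1(D,V)\to L^d$ is an isomorphism, and by definition
\[
\cL(V,\{D_v\})=\det\Lambda,\qquad\Lambda=r_f\circ r_c^{-1}.
\]

\subsection{Plethysm}\label{s:pleth}

Let $U$ be a plane with basis $x,y$ and dual basis $x',y'$. Identify $\End(\Sym^mU)$ with the polynomials of bidegree $(m,m)$ in $(x,y;x',y')$, so that the projector $E_i$ onto $x^{m-i}y^i$ is $\binom mi(xx')^{m-i}(yy')^i$. The operator $\Omega=\partial_x\partial_{x'}+\partial_y\partial_{y'}$ commutes with $\GL(U)$, and the substitution $(x',y')\mapsto(y,-x)$ is the canonical isomorphism $U^\vee\cong U\otimes\det^{-1}$. Put $j=m-\ell$. Applying $\Omega^j$ and then substituting gives an equivariant map
\[
\pr:\End(\Sym^mU)\longrightarrow\Sym^{2\ell}U\otimes{\det}^{-\ell}.
\]
Write $(i)_a=i(i-1)\cdots(i-a+1)$. Expanding $\Omega^j$ by the binomial theorem, we get $\pr(E_i)=b_i(xy)^\ell$, where
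\begin{equation}\label{e:b}
b_i=(-1)^i\binom mi\sum_{a=0}^j(-1)^a\binom ja\big((m-i)_{j-a}\,(i)_a\big)^2 .
\end{equation}
Clearly $b_0\neq0$. Replacing $a$ by $j-a$ shows that $b_{m-i}=(-1)^\ell b_i=-b_i$. For $j=0,1,2$ the sum in \eqref{e:b} equals, respectively,
\begin{equation}\label{e:values}
1,\qquad m(m-2i),\qquad(m-1)\big(m^2(m-1)-2(2m-1)i(m-i)\big).
\end{equation}

\subsection{The local class of a deformation}

Fix $v\mid p$. Let $W$ be a continuous representation of $G_{F_v}=G_{\Qp}$ on $A^{m+1}$, and let $\delta_0,\dots,\delta_m:\Qp^\times\to A^\times$ be continuous characters. Assume the following.
\begin{itemize}
\item[(i)] $W_0$ is the twist of $\Sym^m\rho|_{G_{F_v}}$ by a crystalline character, and $\delta_{i,0}$ is the diagonal character of the basis vector $g_i=x^{m-i}y^i$ of $\mathbf D=\Drig(W_0)$.
\item[(ii)] For a sequence of non-zero $\tau\in\mathcal O_L$ tending to $0$, the representation $W_\tau$ is crystalline and $\delta_{i,\tau}=[\phi_i,\kappa_i]$, where $\kappa_0<\dots<\kappa_m$ are its Hodge--Tate weights and $\phi_0,\dots,\phi_m$ are its Frobenius eigenvalues.
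\end{itemize}
Let $c\in H^1(F_v,\End W_0)$ be the class of the deformation $W/T^2W$. Define $\eta_i\in\Hom(\Qp^\times,L)$ by $\delta_i\equiv\delta_{i,0}(1+T\eta_i)$ modulo $T^2$.

\begin{proposition}\label{p:local}
The class $\pr(c)\in H^1(\mathbf D_v)$ lies in $H^1(F_1)$, and its image in $H^1(F_1/F_0)$ is $\sum_ib_i\eta_i$.
\end{proposition}

\begin{proof}
For $0\leq i\leq m$ put
\[
M^{(i)}=\textstyle\bigwedge^{i+1}\Drig(W)\otimes\cR_A\big((\delta_0\cdots\delta_i)^{-1}\big),\qquad w_i=g_0\wedge\dots\wedge g_i\in H^0(M_0^{(i)}).
\]
Give the basis vector $g_{a_0}\wedge\dots\wedge g_{a_i}$ of $M_0^{(i)}$, where $a_0<\dots<a_i$, the degree $\sum_s(a_s-s)$. Then $\varphi$ and $\gamma$ act on a basis vector of degree $j$ through $\delta^j$, modulo vectors of lower degree. Only $w_i$ has degree $0$, and the other degrees lie between $1$ and $(i+1)(m-i)\leq(m+1)^2/4$. So \eqref{e:van} gives $H^0(M_0^{(i)})=Lw_i$.

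Let $\tau$ be as in (ii), and put $\phi=\phi_0\cdots\phi_i$ and $K=\kappa_0+\dots+\kappa_i$. Then $\phi$ is a Frobenius eigenvalue of $\bigwedge^{i+1}W_\tau$, and $K$ is its least Hodge--Tate weight. By (F2), its $(\varphi,\Gamma)$-module contains $\cR([\phi,K'])$ for some $K'\geq K$. It therefore contains $t^{K'-K}\cR([\phi,K'])\cong\cR([\phi,K])$, where $t=\log(1+X)$. Thus $H^0(M_\tau^{(i)})\neq0$.

By Lemma \ref{l:limit}, $w_i$ lifts to an invariant $w_i+Tw_i'$ of $M^{(i)}/T^2M^{(i)}$. Write the operators on $\Drig(W/T^2W)=\mathbf D\oplus T\mathbf D$ as $(1+Tc_\varphi)\varphi$ and $(1+Tc_\gamma)\gamma$, so that the cocycle $(c_\varphi,c_\gamma)$ represents $c$. Let $\End\mathbf D$ act on exterior powers by derivations. The coefficient of $T$ in the equation of $\varphi$-invariance reads
\[
c_\varphi w_i-(\eta_0+\dots+\eta_i)(p)\,w_i+(\varphi-1)w_i'=0,
\]
and similarly for $\gamma$. In other words,
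\begin{equation}\label{e:cw}
c\,w_i=(\eta_0+\dots+\eta_i)\,w_i\qquad\text{in }H^1(M_0^{(i)}).
\end{equation}

Now consider the morphism of $(\varphi,\Gamma)$-modules
\[
\iota:\End\mathbf D\longrightarrow\bigoplus_{i=0}^mM_0^{(i)},\qquad Y\longmapsto(Yw_i)_i .
\]
We have $Yw_i=0$ exactly when $Y$ preserves the span of $g_0,\dots,g_i$ and has trace zero on it. So the kernel of $\iota$ is the module $\mathfrak n$ of strictly upper triangular matrices. In our bases $\iota$ has constant coefficients, and it preserves degrees if the matrix unit $g_a\mapsto g_b$ is given degree $b-a$. It maps the diagonal matrices onto the degree $0$ part $\bigoplus_i\cR w_i$. Its cokernel is therefore a successive extension of modules appearing in \eqref{e:van}, and has $H^0=0$. Hence $\iota$ is injective on $H^1(\End\mathbf D/\mathfrak n)$. The $E_i$ are invariant modulo $\mathfrak n$, and \eqref{e:cw} says that $c$ and $\sum_i\eta_iE_i$ have the same image under $\iota$. We conclude that
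\[
c=\sum_i\eta_iE_i\qquad\text{in }H^1(\End\mathbf D/\mathfrak n).
\]

The map $\pr$ preserves the weights of the diagonal torus of $\GL(2)$, so $\pr(\mathfrak n)\subset F_0$. Thus $\pr(c)=(\sum_ib_i\eta_i)(xy)^\ell$ in $H^1(\mathbf D_v/F_0)$. In particular $\pr(c)$ vanishes in $H^1(\mathbf D_v/F_1)$, so it lies in $H^1(F_1)$. Its image in $H^1(F_1/F_0)$ is as claimed, because this space embeds in $H^1(\mathbf D_v/F_0)$ by \eqref{e:van}.
\end{proof}

\section{Eigenvarieties and Galois representations}\label{s:3}

\subsection{The automorphic input}\label{s:input}

In the setting (U), choose a place of $E$ above each $v\mid p$, again written $v$, and use it to identify $G_{F_v}$ with $\GL(4n)$. Let $\epsilon_i$ be the standard cocharacters of the diagonal torus. For $\GSp(2n)$ this means that $\epsilon_i(a)$ has $a$ in position $i$ and $a^{-1}$ in position $2n+1-i$. Then
\[
(\nu_0,\dots,\nu_m)=\begin{cases}(\epsilon_1,\dots,\epsilon_{m+1})&\text{in the settings (GL) and (U)},\\(\epsilon_1,\dots,\epsilon_n,0,-\epsilon_n,\dots,-\epsilon_1)&\text{in the setting (Sp)}.\end{cases}
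\]
Put $s=m/2$ in the first case and $s=0$ in the second. Let $\varrho$ be half the sum of the positive roots.

An algebraic weight is a tuple $\mu=(\mu_v)_{v\mid p}$ of characters of the torus. In the settings (GL) and (Sp), their restriction to the centre is required to be independent of $v$. A direction $u$ is an $L$-linear combination of algebraic weights, and $u_{v,i}=\langle u_v,\epsilon_i\rangle$. As in \cite{HJ}, a form of weight $\mu$ has the infinitesimal character of the algebraic representation of highest weight $\mu$.

For a dominant cocharacter $\nu$, the function $\theta_v(\nu)\in\mathcal O(\cE)^\times$ interpolates $p^{\langle\mu_v,\nu\rangle}$ times the eigenvalue of $[\mathrm{Iw}\,\nu(p)\,\mathrm{Iw}]$. We extend $\theta_v$ multiplicatively to all cocharacters. At a point of algebraic weight $\mu$ we put
\begin{equation}\label{e:dict}
\kappa_{v,i}=s-\langle\mu_v+\varrho,\nu_i\rangle,\qquad\phi_{v,i}=p^{\kappa_{v,i}}\theta_v(\nu_i).
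\end{equation}
We use the following standard results.

\begin{itemize}
\item[(E1)] \emph{Classicality} (\cite{Urb} for (GL) and (Sp); \cite{Che,Che2} for (U)). Given a bound on the slopes, a point $z\in\cE$ whose weight is algebraic, dominant and far enough from the walls comes from a $p$-stabilized cuspidal representation $\Pi_z$, Iwahori spherical above $p$.

\item[(E2)] \emph{Iwahori fixed vectors} (\cite[\S2 and Proposition 3.5]{Cas}). For such $z$, the representation $\Pi_{z,v}$ is a constituent of the normalized principal series of the unramified character $\sigma:\nu(p)\mapsto p^{-\langle\mu_v+\varrho,\nu\rangle}\theta_v(\nu)$. This principal series is irreducible if $\sigma$ has trivial stabilizer in the Weyl group and $\sigma(\alpha^\vee(p))\neq p^{\pm1}$ for all coroots $\alpha^\vee$.

\item[(E3)] \emph{Galois representations.} There is a semisimple $(m+1)$-dimensional representation $W_z$ of $G_{E,S}$ attached to $\Pi_z$. Its Frobenius traces, on a set of primes of density one, are the eigenvalues of fixed Hecke operators. If $\Pi_{z,v}$ is unramified, then $W_z$ is crystalline at $v$, with Hodge--Tate weights $\kappa_{v,i}$ and Frobenius eigenvalues $p^s\sigma(\nu_i(p))=\phi_{v,i}$. In the setting (U), the conjugate of $W_z$ is $W_z^\vee(-m)$.

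\item[(E4)] \emph{Interpolation.} The traces of the $W_z$ extend to a continuous pseudocharacter on the reduced eigenvariety \cite[Proposition 7.1.1]{Che}. Near a point where it is absolutely irreducible, it is the trace of a continuous representation on a free module (\cite{Rou}, \cite[Lemma 4.3.7]{BC}).
\end{itemize}
For (E3) in the setting (GL), see \cite{Ski}. In the other settings one transfers $\Pi_z$ to a general linear group \cite{Art,Mok3,KMSW} and applies \cite[Theorems 1.1 and 1.2]{BLGHT} to the cuspidal constituents. For $\GSp(4)$ one can instead use the exterior square of the spin representation of \cite{Mok2}.

That $z_0$ is the $p$-stabilized lift given by the ordering $e_1,e_2$ means the following. The Galois representation at $z_0$ is $\Sym^m\rho|_{G_E}\otimes\psi$, for a character $\psi$ crystalline above $p$. Its Hodge--Tate weights at $v$ are the $\kappa_{v,i}(z_0)$, and its Frobenius eigenvalue on $e_1^{m-i}e_2^i$ is $\phi_{v,i}(z_0)$. This representation is absolutely irreducible. Indeed, $\rho$ is absolutely irreducible with distinct Hodge--Tate weights, so the Zariski closure of its image contains $\SL(2)$ unless $\pi$ is CM.

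\subsection{Restriction to a disc}

Let $u$ be an algebraic weight that is strictly dominant at every $v$. By (H3), the weight map is an isomorphism near $z_0$. After multiplying $u$ by $(p-1)p^a$ with $a$ large, the line $T\mapsto\mu(z_0)+Tu$ therefore lifts to a map $\operatorname{Sp}A\to\cE$ sending $0$ to $z_0$. Taking $a$ larger, we obtain from (E4) a representation $W$ of $G_{E,S}$ on $A^{m+1}$ interpolating the $W_z$.

\begin{lemma}\label{l:disc}
For each $v\mid p$, conditions \textup{(i)} and \textup{(ii)} hold for the restriction of $W$ at $v$ and the characters
\[
\delta_i(p)=\theta_v(\nu_i),\qquad\delta_i(a)=a^{-\kappa_{v,i}(z_0)}\exp\big(T\langle u_v,\nu_i\rangle\log_pa\big)\quad(a\in\Zp^\times).
\]
\end{lemma}

\begin{proof}
At integer values of $T$ we have $\delta_i=[\phi_{v,i},\kappa_{v,i}]$ by \eqref{e:dict}. For $T=0$ this gives (i). At the points $T=p^j$ the slopes are bounded, while the weights move away from all the walls as $j\to\infty$. So these points are classical for large $j$, by (E1). Moreover $\ord_p\sigma(\alpha^\vee(p))\to-\infty$ for every positive coroot. By (E2) the principal series is then irreducible, so $\Pi_{z,v}$ is unramified. All but finitely many fibres of $W$ are absolutely irreducible, since $W_0$ is, so for large $j$ the fibre is $W_z$. Now (E3) gives (ii).
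\end{proof}

\section{The formulae for the \texorpdfstring{$\cL$}{L}-invariants}\label{s:compute}

\subsection{The general formula}

\begin{proof}[Proof of Theorem \ref{A}]
The identity in (1) is linear in $u$, and the strictly dominant algebraic weights span the space of directions. So we may take $u$ and $W$ as in Lemma \ref{l:disc}. Let $c\in H^1(G_{E,S},\End\Sym^m\rho)$ be the class of $W/T^2W$, and put
\[
\xi=[E:F]^{-1}\operatorname{cor}_{E/F}\pr(c)\in H^1(G_{F,S},V).
\]
The characters of Lemma \ref{l:disc} have $\eta_i=\dlog\theta_v(\nu_i)\ord_p+\langle u_v,\nu_i\rangle\log_p$. By Proposition \ref{p:local}, the restriction of $\pr(c)$ at $v$ lies in $H^1(F_1)$, and its image in $H^1(\cR)$ is
\[
\sum_ib_i\eta_i=-P_v(u)\ord_p+Q_v(u)\log_p .
\]

In the setting (U) we must also consider the conjugate place. As $\Sym^m\rho|_{G_E}$ has no self-twist, the conjugate of $\psi$ is $\psi^{-1}(\chi\det\rho)^{-m}$. So by the duality in (E3), conditions (i) and (ii) hold at that place for the characters $\delta_{m-i}^{-1}[p,1]^m$. The image of $\pr(c)$ there is $-\sum_ib_i\eta_{m-i}$, which is again $\sum_ib_i\eta_i$ because $b_{m-i}=-b_i$. The local component of the corestriction is the sum of these two classes.

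In all settings, then, $\xi\in H^1(D,V)$, and \eqref{e:eta} gives $r_f(\xi)=(P_v(u))_v$ and $r_c(\xi)=(Q_v(u))_v$. This proves the identity. The cocharacter $\sum_ib_i\nu_i$ is a non-zero combination of coroots, since $b_0\neq0$ and $b_{m-i}=-b_i$. Hence $u\mapsto(Q_v(u))_v$ maps onto $L^d$, and the rest of (1) follows.

For (2) it suffices to show that $\Lambda$ is diagonal. This is clear if $d=1$. If $\pi_v$ is special we use the familiar argument of \cite{Gre,Ben}. Let $\omega\in H^1(\cR(\delta^{-1}))$ be the non-zero class of the extension $F_1/F_{-1}$. For $\xi\in H^1(D,V)$, the class $\eta_v(\xi)$ lifts to $H^1(F_1/F_{-1})$, so $\eta_v(\xi)\cup\omega=0$. The Tate dual of $\cR(\delta^{-1})$ is $\cR([1,h-1])=t^{1-h}\cR$, and $H^1(\cR)\to H^1(t^{1-h}\cR)$ is an isomorphism \cite[Proposition 1.5.9]{Ben}. By duality, $\eta_v(\xi)$ thus lies on a line independent of $\xi$. Since $r_c$ is onto, $r_f(\xi)_v$ is a fixed multiple of $r_c(\xi)_v$. So row $v$ of $\Lambda$ vanishes off the diagonal.
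\end{proof}

It remains to prove Theorem \ref{B}. In the settings (GL) and (Sp), let $\zeta$ be the cocharacter of scalar matrices. The central character of $\Pi_z$ is a finite order character times a power of the norm, and the normalization of $\theta_v$ cancels that power. So on the discs of Lemma \ref{l:disc}, the function $\theta_v(\zeta)$ takes one of the finitely many roots of unity of $L$ as its value infinitely often. It is therefore constant, and $\dlog\theta_v(\zeta)=0$ for all $u$.

\subsection{Symmetric squares}

Here $a_v=\theta_v(\epsilon_1)$ belongs to $\diag(p,1)$, and $(b_0,b_1)=(1,-1)$. We have $\theta_v(\epsilon_1-\epsilon_2)=a_v^2/\theta_v(\zeta)$ and $\langle\mu_v,\epsilon_1-\epsilon_2\rangle=k_v-2$. This gives Theorem \ref{B}(1).

\subsection{Symplectic groups}

Here $a_{v,i}$ belongs to $\diag(1_i,p^{-1}1_{2n-2i},p^{-2}1_i)$ for $i<n$, and $a_{v,n}$ belongs to $\diag(1_n,p^{-1}1_n)$. Up to powers of $\theta_v(\zeta)$ we thus have
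\[
\theta_v(\epsilon_1)=a_{v,1},\qquad\theta_v(\epsilon_i)=a_{v,i}/a_{v,i-1}\quad(1<i<n),\qquad\theta_v(\epsilon_n)=a_{v,n}^2/a_{v,n-1}.
\]
Take $\ell=2n-1$. By \eqref{e:values}, $\sum_ib_i\nu_i=2\sum_{i=1}^nb_{i-1}\epsilon_i$ is a non-zero multiple of $\sum_{i=1}^nB_{n+1-i}\epsilon_i$. This gives (3).

Part (2) is the case $n=2$, where $(B_2,B_1)=(2,-4)$. It applies to the Ramakrishnan--Shahidi lift used in \cite{HJ}: the spin representation of that lift is a twist of $\Sym^3\rho$, so its standard representation is $\Sym^4\rho\otimes\det^{-2}\rho$, and the ordering $e_1,e_2$ defines the same $p$-stabilization through either.

\subsection{Unitary groups}

Here $a_{v,i}=\theta_v(\epsilon_i)$. Take $\ell=m$ or $\ell=m-2$. Part (4) follows from \eqref{e:values} and the identity
\[
m^2(m-1)-2(2m-1)i(m-i)=m^3-(4i+1)m^2+(4i^2+2i)m-2i^2 .
\]
This completes the proof of Theorem \ref{B}.\qed

\section{Appendix: Failure of the product formula}

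\begin{proof}[Proof of Theorem \ref{C}]
The prime $p=17$ splits completely in $H=\QQ(\mu_8)$, whose quadratic subfields are $F=\QQ(\sqrt2)$, $K_1=\QQ(\sqrt{-1})$ and $K_2=\QQ(\sqrt{-2})$. Fix an embedding $H\subset\Qp$. In $K_j$ write $17=\varpi_j\overline\varpi_j$, with $\overline\varpi_j$ an algebraic integer that is a $p$-adic unit.

Let $\pi$ be the base change to $F$ of the weight $5$ newform attached to the Hecke character $(a)\mapsto a^4$ of $K_1$. It is cuspidal, and it is unramified and ordinary above $p$. We take the ordinary refinement, so that $\alpha_v/\beta_v=(\overline\varpi_1/\varpi_1)^4$. Thus (H2) holds. So does (C4), as $p^{-1}$ is not a Frobenius eigenvalue of $V_2$. The adjoint Selmer group of a form with CM by a field not contained in $F(\mu_{p^\infty})$ vanishes \cite[\S5]{NT1}. This gives (H1), since the only quadratic extension of $F$ in that field is $F(\sqrt{17})\neq H$. The Hilbert eigenvariety is \'etale over the weight space at a non-critical refinement of a newform with distinct Satake parameters above $p$ \cite[Proposition 6.6.4]{BH}. This gives (H3).

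The quadratic character $\varepsilon$ of $H/F$ is a direct summand of $V_2$. At $v\mid p$ its $(\varphi,\Gamma)$-module lies in $F_1$ and maps isomorphically to $F_1/F_0$. Hence $H^1(G_{F,S},\varepsilon)\subset H^1(D,V_2)$. The character $\varepsilon$ is spanned by $xy/(x\wedge y)$, where $x,y$ span the two $G_H$-stable lines of $\rho$. So a fixed basis of $\varepsilon$ agrees up to sign with our basis of $F_1/F_0$ at both places.

Let $h_j:G_{K_j}\to\Qp$ be the anticyclotomic homomorphism whose local components above $p$ are $\pm\log_p$ on units. Applying the reciprocity law to $\varpi_j$ shows that these components are
\[
\pm(\log_p-\lambda_j\ord_p),\qquad\lambda_j=\log_p(\varpi_j/\overline\varpi_j)=-2\log_p\overline\varpi_j .
\]
The restriction of $h_j$ to $G_H$ defines a class $\xi_j\in H^1(G_{F,S},\varepsilon)$. By \eqref{e:eta}, $r_c(\xi_j)$ has entries $\pm1$ and is an eigenvector of $\Lambda$ with eigenvalue $\lambda_j$.

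No positive power of $\overline\varpi_j$ is rational, so $\lambda_j\neq0$. Also $\lambda_1\neq\lambda_2$, since otherwise $\overline\varpi_1^{16}=\overline\varpi_2^{16}$ would lie in $K_1\cap K_2=\QQ$. Hence $\det\Lambda=\lambda_1\lambda_2$, and the two eigenvectors are $\pm(1,1)$ and $\pm(1,-1)$ in some order. For $u=(1,1;-1)$ we have $(Q_v(u))_v=(1,1)$. By Theorem \ref{A}(1), the product $\prod_v(-2\dlog a_v)$ is therefore $\lambda_1^2$ or $\lambda_2^2$. Neither equals $\lambda_1\lambda_2$.
\end{proof}

\end{document}
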